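\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}
\newcommand{\tw}{\operatorname{tw}}

\title{A Tight Erd\H{o}s--P\'osa Bound for Planar Minors\\ with Polynomial Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robertson and Seymour proved that for every planar graph $H$, a graph without $k$ disjoint
$H$-minors can be made $H$-minor-free by deleting at most $f_H(k)$ vertices. Two incomparable
estimates for $f_H(k)$ are known. That of Chekuri and Chuzhoy is polynomial in the order of $H$ but
loses a power of $\log k$. That of Cames van Batenburg, Huynh, Joret and Raymond has the optimal
order $k\log k$ but no explicit constant. It was left open whether one bound can have both features.
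We show that it can: $f_H(k)=O(|H|^{19}k\log 2k)$.

This follows from a theorem on treewidth. Every graph has either $k$ disjoint subgraphs of treewidth
at least $r$, or $O(r^2k(\log k+\log^7 r))$ vertices whose deletion brings the treewidth below $r$.
The main tool is a covering version of the expander lemma of Shapira and Sudakov.
\end{abstract}

\section{Introduction}

\subsection{The Erd\H{o}s--P\'osa property and the main result}

Graphs in this paper are finite and simple, $|G|$ is the number of vertices of $G$, and $\tw(G)$ is
its treewidth. Disjoint always means vertex disjoint. Logarithms are binary, and all implicit
constants are absolute. A \emph{model} of a graph $H$ in $G$ is a subgraph of $G$ that can be
contracted to $H$. Let $f_H(k)$ be the least number such that every graph has either $k$ disjoint
models of $H$, or a set of at most $f_H(k)$ vertices meeting all models of $H$.

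The theorem of Erd\H{o}s and P\'osa \cite{EP} on disjoint cycles says that
$f_{K_3}(k)=\Theta(k\log k)$. Robertson and Seymour \cite{RS} showed that $f_H(k)$ is finite for all
$k$ exactly when $H$ is planar. Their bound is exponential in $k$. On the other hand, graphs of
logarithmic girth and linear treewidth give $f_H(k)=\Omega(k\log k)$ whenever $H$ has a cycle.
The order of $f_H(k)$ has been found for several families, among them forests \cite{FJW}, long
cycles \cite{MNSW} and wheels \cite{AFHJRS}.

For general planar $H$ there are two main results. Chekuri and Chuzhoy \cite{CC1,CC2} proved that
$f_H(k)\le |H|^{O(1)}k(\log 2k)^{O(1)}$. Cames van Batenburg, Huynh, Joret and Raymond \cite{CHJR}
then obtained the right power of the logarithm, showing that $f_H(k)\le c(H)\,k\log 2k$. Their
argument replaces parts of the graph by smaller equivalent ones, and the constant $c(H)$ that it
produces is not known to be computable. They left open whether $c(H)$ can be taken to be polynomial
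in $|H|$. Our main result settles this problem.

\begin{theo}\label{thm:minor}
There is an absolute constant $C$ such that $f_H(k)\le C|H|^{19}k\log 2k$ for every planar graph $H$
and every $k\ge 1$.
\end{theo}

Most of the exponent $19$ comes from the grid theorem. The statement that we actually prove does not
mention $H$.

\begin{theo}\label{thm:tw}
There is an absolute constant $C$ such that the following holds for all integers $r\ge2$ and
$k\ge1$. Every graph $G$ has either $k$ disjoint subgraphs of treewidth at least $r$, or a vertex
set $X$ with
$$|X|\le Cr^2k(\log k+\log^7 r)\qquad\mbox{and}\qquad \tw(G-X)<r\;.$$
\end{theo}

In particular, treewidth of order $r^2k(\log k+\log^7r)$ forces $k$ disjoint subgraphs of treewidth
at least $r$. Chekuri and Chuzhoy \cite{CC1} proved this with $r^2k\,(\log rk)^{O(1)}$, and the
authors of \cite{CHJR} proved it with $s(r)\,k\log 2k$ for an unspecified function $s$. So
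Theorem~\ref{thm:tw} keeps the quadratic dependence on $r$ of the first result and the optimal
dependence on $k$ of the second. We do not know whether $r^2$ is optimal; see
Section~\ref{sec:conc}.

\subsection{Expansion, outline of the proof and the key lemma}

The Erd\H{o}s--P\'osa theorem is usually proved by removing short cycles one at a time, where the
length of a cycle is measured after suppressing vertices of degree two. We follow this plan with the
following substitute for length. Fix $r\ge 2$. A subgraph $M$ of $G$ has \emph{cost at most $s$} if
there is a set $Z$ of at most $s$ vertices such that every component of $G-Z$ meeting $M$ has
treewidth less than $r$. We will show that a graph of treewidth $w\ge r$ has a subgraph of treewidth
at least $r$ and cost $O(r^2(\log w+\log^7r))$.

To find it we use an idea of Shapira and Sudakov \cite{SS}, which they introduced in order to find
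small complete minors in graphs just above the extremal density. They split a graph along a set that
fails to expand, and repeat. The expansion they demand depends on the size of the set, and is chosen
so that the losses over all the splits add up to a small fraction of the density. In the sharper
form of their lemma, small sets are required to expand more, at a rate measured against the order of
the original graph. Sublinear expanders go back to Koml\'os and Szemer\'edi \cite{KS}; see
\cite{Msurvey} for a recent survey.

We need a notion of the same kind. For a vertex set $S$, let $N(S)$ be the set of vertices outside
$S$ with a neighbor in $S$.

\begin{definition}[$n$-Expander]\label{def:exp}
A graph $J$ on $u\le n$ vertices is an \emph{$n$-expander} if every $S\subseteq V(J)$ satisfies
\begin{align}
|N(S)|&\ge \frac{1}{50\log^2 2u}\,|S| &&\mbox{if } |S|\le 2u/3\;,\label{E1}\\
|N(S)|&\ge \frac{\log u}{200\log n}\,|S| &&\mbox{if } |S|\le u^{0.9}/2\;.\label{E2}
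\end{align}
\end{definition}

Our key lemma differs from that of \cite{SS} in two ways. We keep both sides of each split, so the
outcome is a cover by expanders with little overlap. Also, the parameter $n$ depends only on the
treewidth of the graph, and not on its order.

\begin{lemma}[Key Lemma]\label{lem:key}
Let $T$ be a nonempty graph with $\tw(T)<W$, and let $n=(1400W)^2$. Then there are sets
$U_1,\dots,U_m\subseteq V(T)$ such that
\begin{enumerate}
\item every clique of $T$, and in particular every vertex, lies in some $U_i$;
\item $\sum_i|U_i|\le \frac65|T|$;
\item every $T[U_i]$ is an $n$-expander.
\end{enumerate}
\end{lemma}

The lemma is used as follows. We take a smallest set $Y\subseteq V(G)$ such that each component of
$G-Y$ has treewidth less than $r$ and at most $6r$ neighbors. We apply the lemma to the graph on $Y$
in which the neighborhood of each such component is made into a clique. If all the resulting pieces
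of $G$ had treewidth less than $r$, then the overlaps between them could be extended to a smaller
choice of $Y$. So some piece has treewidth at least $r$. If its set $U_i$ is small, the piece itself
has low cost. If $U_i$ is large, we use expansion to build a subgraph of treewidth at least $r$ from
$O(r)$ short paths.

Several other ingredients have earlier sources. Small clique minors are already used in \cite{CHJR},
in the form of Montgomery's theorem \cite{M}, which removed a $\log\log n$ factor from the main
result of \cite{SS}. We do not need that theorem, but we borrow from it the idea of growing many
balls only part of the way and using their overlaps. The set $Y$ is a form of protrusion
decomposition (see \cite{FLMS}), and choosing it to be minimal is in the spirit of the contracted
graphs of \cite{CC1}. We certify large treewidth by two families of disjoint connected sets, as Reed
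and Wood do in \cite{RW}.

\subsection{Organization}

Lemma~\ref{lem:key} is proved in Section~\ref{sec:key}. In Section~\ref{sec:small} we find small
subgraphs of large treewidth in expanders, first with a weaker bound and then with the logarithmic
one. Section~\ref{sec:main} proves Theorems~\ref{thm:minor} and~\ref{thm:tw}, and
Section~\ref{sec:conc} lists some remarks and open problems.

We use three standard facts about treewidth.
\begin{itemize}
\item[(T1)] Treewidth does not increase when taking minors or subdividing edges, and it drops by at
most one when a vertex is deleted.
\item[(T2)] If $\tw(G)<r$ and $X\subseteq V(G)$, then there is a set $S$ of at most $r$ vertices
such that each component of $G-S$ contains at most $|X|/2$ vertices of $X$. Hence $V(G)\setminus S$
splits into two sets with no edges between them, each containing at most $2|X|/3$ vertices of $X$.
\item[(T3)] For every $r$ there is a cubic graph $F_r$ with $O(r)$ vertices and $\tw(F_r)\ge 3r$.
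Indeed, cubic expanders have linear treewidth (see \cite{GM}).
\end{itemize}

\section{Proof of the Key Lemma}\label{sec:key}

The repeated splitting is conveniently recorded by a potential function. For $x\ge1$ put
$$
\psi(x)=\frac1{10}\min\Big\{\frac{\log x}{\log n},\,1\Big\}
+\frac1{10}\Big(1-\frac1{\log 2x}\Big)\;,\qquad \phi(x)=x\,(1+\psi(x))\;.
$$
Both summands of $\psi$ are nondecreasing, and $0\le\psi<1/5$.

\begin{proof}[Proof of Lemma \ref{lem:key}]
Among all families of nonempty sets $U_1,\dots,U_m$ with the first property, take one minimizing
$\sum_i\phi(|U_i|)$. The family $\{V(T)\}$ is a candidate, so
$\sum_i|U_i|\le\phi(|T|)\le\frac65|T|$. It remains to check the third property. Let $U$ be one of
the sets and let $u=|U|$. From now on neighborhoods are taken in $T[U]$.

Let $S$ be a nonempty proper subset of $U$, and let $y=|S|+|N(S)|$. A clique inside $U$ lies in
$S\cup N(S)$ if it meets $S$, and in $U\setminus S$ otherwise. So we may replace $U$ by these two
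sets, and minimality gives
$$
u(1+\psi(u))\le \phi(y)+\phi(u-|S|)\le y(1+\psi(y))+(u-|S|)(1+\psi(u))\;.
$$
This rearranges to $|N(S)|(1+\psi(u))\ge y(\psi(u)-\psi(y))$, and therefore
\begin{equation}\label{eq:pot}
|N(S)|\ge \tfrac12\big(\psi(u)-\psi(y)\big)|S|\;.
\end{equation}

We first prove \eqref{E1}. Let $|S|\le2u/3$. We may assume that $|N(S)|<|S|/8$, so $y\le3u/4$. The
second summand of $\psi$ then gives $\psi(u)-\psi(y)\ge\log(4/3)/(10\log^22u)$. Now \eqref{E1}
follows from \eqref{eq:pot}, since $\log(4/3)>0.4$.

Next we show that $u\le n$. We may assume that $u\ge4W$. By (T2), we can delete at most $W$ vertices
from $T[U]$ so that all components have order at most $u/2$. Some union $S$ of these components has
$u/4\le|S|\le u/2$, and $|N(S)|\le W$. Using \eqref{E1} and the inequality $\log^22u\le7\sqrt u$, we
get $W\ge u/(200\log^22u)\ge\sqrt u/1400$, as required.

Finally, let $|S|\le u^{0.9}/2$. We may assume that $|N(S)|<|S|$, so $y\le u^{0.9}$. As $u\le n$,
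the first summand of $\psi$ gives $\psi(u)-\psi(y)\ge\log u/(100\log n)$. So \eqref{E2} also follows
from \eqref{eq:pot}.
\end{proof}

\section{Small Subgraphs of Large Treewidth in Expanders}\label{sec:small}

An edge of one of our expanders will stand for a connection through a component of $G-Y$, and
different edges may stand for the same component. The next definition keeps track of this.

\begin{definition}[$r$-System]
An \emph{$r$-system} is a bipartite graph $Q$, whose sides are called \emph{points} and
\emph{blocks}, in which every block has degree at most $6r$. Its \emph{point graph} has the points as
vertices, two points being adjacent if they have a common neighbor in $Q$.
\end{definition}

The goal of this section is the following lemma.

\begin{lemma}\label{lem:small}
There is an absolute constant $C_1$ such that the following holds for all $r\ge2$ and $n\ge4$. Let
$Q$ be an $r$-system whose point graph is an $n$-expander with $u\ge C_1r^2\log^7r$ vertices. Then
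$Q$ has a subgraph of treewidth at least $r$ with $O(r(\log n+\log^3r))$ vertices.
\end{lemma}

We begin with two claims that will be applied once with \eqref{E1} and once with \eqref{E2}. In both
of them $Q$ is an $r$-system with $u\ge2$ points, $J$ is its point graph, and $0<\delta\le1$ and
$0<y\le u$ are such that
\begin{equation}\label{eq:hyp}
|N_J(S)|\ge\delta|S|\qquad\mbox{whenever }|S|\le y\;.
\end{equation}
We put $\ell=\lceil2\delta^{-1}\log u\rceil$. Given a set $D$ of points, call a point $v$
\emph{$D$-free} if $v\notin D$ and the ball of radius $\ell$ around $v$ in $J-D$ has more than $3y/4$
vertices. The first claim is a standard pruning argument.

\begin{claim}\label{clm:prune}
If $|D|\le\delta y/8$, then all but at most $3|D|/\delta$ points are $D$-free.
\end{claim}

\begin{proof}
Let $S_0$ be a largest set, possibly empty, that is disjoint from $D$ and satisfies $|S_0|\le y$ and
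$|N_J(S_0)\setminus D|\le\delta|S_0|/2$. By \eqref{eq:hyp} we have
$\delta|S_0|\le|D|+\delta|S_0|/2$, so $|S_0|\le2|D|/\delta\le y/4$. Let $J'=J-(D\cup S_0)$. Every
nonempty $S\subseteq V(J')$ with $|S|\le3y/4$ has more than $\delta|S|/2$ neighbors in $J'$, as
otherwise $S_0\cup S$ would contradict the choice of $S_0$. So a ball in $J'$ grows by a factor of at
least $1+\delta/2$ at each step until it has more than $3y/4$ vertices. Since
$(1+\delta/2)^\ell\ge2^{\delta\ell/2}\ge u$, every vertex of $J'$ is $D$-free.
\end{proof}

The second claim turns intersections of balls into treewidth.

\begin{claim}\label{clm:link}
Let $F$ be a graph on $\{1,\dots,p\}$ with $e$ edges, where $p,e\ge r$ and
\begin{equation}\label{eq:room}
640\,p\,e\,\ell\le\delta^2y\;.
\end{equation}
Then there are a set $I\subseteq V(F)$ with $|I|\ge p-r$ and, for $i\in I$, sets $B_i$ of more than
$3y/4$ points each, with the following property. If $F'\subseteq F[I]$ has treewidth at least $2r$
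and $B_i\cap B_j\ne\emptyset$ for every edge $ij$ of $F'$, then $Q$ has a subgraph of treewidth at
least $r$ with at most $9\ell\,|E(F')|$ vertices.
\end{claim}

\begin{proof}
Put $x=40e\ell/\delta$, and note that $6r\le x\le 3y/4$. We first find disjoint connected subgraphs
$R_1,\dots,R_p$ of $Q$ such that
\begin{itemize}
\item $R_i$ contains at least $x$ and at most $2x$ points;
\item every vertex of $R_i$ is within distance $2\ell$, in $R_i$, of a root $v_i$;
\item every block of $R_i$ has all of its neighbors in $R_1\cup\dots\cup R_i$.
\end{itemize}
Suppose that $R_1,\dots,R_{i-1}$ have been found, and let $D$ be the set of their points. By
\eqref{eq:room}, $|D|\le2px\le\delta y/8$. So Claim~\ref{clm:prune} provides a $D$-free point $v_i$.
List the blocks reachable from $v_i$ in $Q-D$ in order of their distance from $v_i$. None of them
lies in an earlier $R_j$, because those blocks have no neighbors outside $D$. Take the shortest
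initial segment of the list that has at least $x$ neighbors outside $D$. Since $v_i$ is $D$-free,
this segment exists and consists of blocks at distance at most $2\ell-1$ from $v_i$. Let $R_i$ be the
subgraph induced by these blocks and their neighbors outside $D$. It has at most $x+6r\le 2x$ points,
and it contains a shortest path of $Q-D$ from $v_i$ to each of its blocks. So all three conditions
hold.

Now take a maximal family of pairwise disjoint paths $P_{ij}$ in $Q$, indexed by distinct edges $ij$
of $F$, such that $P_{ij}$ has length at most $4\ell$ and joins a point of $R_i$ to a point of $R_j$.
These paths are allowed to pass through the subgraphs $R_1,\dots,R_p$. Let $D^*$ be the set of all
neighbors of the blocks on these paths. It includes all points on the paths. Each path has at most
$2\ell$ blocks, so $|D^*|\le12re\ell\le\delta y/8$. By Claim~\ref{clm:prune}, at most
$36re\ell/\delta<rx$ points are not $D^*$-free. Hence the set $I$ of indices $i$ for which $R_i$
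contains a $D^*$-free point has size at least $p-r$. For $i\in I$ choose such a point, and let $B_i$
be the ball of radius $\ell$ around it in $J-D^*$.

Let $F'$ be as in the statement. We may discard its isolated vertices. If $ij\in E(F')$, then $B_i$
meets $B_j$, so $Q-D^*$ has a path of length at most $4\ell$ from a point of $R_i$ to a point of
$R_j$. Each block on this path has a neighbor outside $D^*$, so the path is disjoint from all the
paths of our family. By maximality, the family already contains a path $P_{ij}$.

For $i\in V(F')$, let $R_i'\subseteq R_i$ consist of a path of length at most $2\ell$ from $v_i$ to
the end of $P_{ij}$ in $R_i$, for each edge $ij$ of $F'$. Let $M$ be the union of all the graphs
$R_i'$ and all the paths $P_{ij}$ with $ij\in E(F')$. Then $|M|\le(8\ell+1)|E(F')|$. Take a
tree-decomposition of $M$ of minimum width. In each bag, replace every vertex $v$ by the index $i$
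with $v\in R_i'$ and the edge $ij$ with $v\in P_{ij}$, whenever these exist. This at most doubles
the size of each bag. All the graphs $R_i'$ and $P_{ij}$ are connected, and $P_{ij}$ meets both
$R_i'$ and $R_j'$. So the result is a tree-decomposition of the graph obtained from $F'$ by
subdividing each edge once. Thus $2r\le\tw(F')\le2\tw(M)+1$, which gives $\tw(M)\ge r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:small}]
We first use \eqref{E1} to obtain the weaker bound $O(r\log^3u)$. Take $y=2u/3$ and
$\delta=1/(50\log^22u)$, so that $\ell=O(\log^3u)$. Let $F=F_r$ be the graph from (T3). Both $p$ and
$e$ are $O(r)$ and at least $r$. So \eqref{eq:room} holds once $u/\log^7u$ is at least a large
constant times $r^2$, and this is the case if $C_1$ is large enough. Claim~\ref{clm:link} gives sets
$B_i$ with more than $u/2$ points each, and any two of these intersect. By (T1), $\tw(F[I])\ge2r$.
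Taking $F'=F[I]$, we get a subgraph of treewidth at least $r$ with $O(r\log^3u)$ vertices.

Let $K$ be a large absolute constant. If $u\le(Kr\log n)^5$, then
$\log^3u=O(\log^3r+(\log\log n)^3)=O(\log^3r+\log n)$, and we are done.

So assume that $u>(Kr\log n)^5$. This time we use \eqref{E2}, with $y=u^{0.9}/2$ and
$\delta=\log u/(200\log n)$. Both $\ell$ and $1/\delta$ are $O(\log n)$. Let $F$ be the complete
graph on $p=r+\lceil3|F_r|u^{0.1}\rceil$ vertices. Then
$$
640\,p\,e\,\ell/\delta^2=O(r^3u^{0.3}\log^3n)=O(u^{0.9}/K^3)\;,
$$
so \eqref{eq:room} holds if $K$ is large enough. The sets given by Claim~\ref{clm:link} satisfy
$$
\sum_{i\in I}|B_i|\ge3|F_r|u^{0.1}\cdot\tfrac38u^{0.9}>|F_r|\,u\;.
$$
Hence some point lies in at least $|F_r|$ of them. Let $F'$ be a copy of $F_r$ on the corresponding
indices. The claim now gives a subgraph of treewidth at least $r$ with $O(r\log n)$ vertices.
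\end{proof}

\section{Proof of Theorems \ref{thm:minor} and \ref{thm:tw}}\label{sec:main}

Both theorems follow from the next lemma.

\begin{lemma}\label{lem:cheap}
Let $r\ge2$, and let $G$ be a graph of treewidth $w\ge r$. Then $G$ has a subgraph of treewidth at
least $r$ and cost $O(r^2(\log w+\log^7r))$.
\end{lemma}

We deduce the theorems first.

\begin{proof}[Proof of Theorem \ref{thm:tw}]
Suppose that $G$ has no $k$ disjoint subgraphs of treewidth at least $r$. We may assume that
$w=\tw(G)\ge r$. Let $G_1=G$. As long as $\tw(G_j)\ge r$, use Lemma~\ref{lem:cheap} to choose a
subgraph $M_j\subseteq G_j$ of treewidth at least $r$, together with a set $Z_j$ of
$O(r^2(\log w+\log^7r))$ vertices that witnesses its cost in $G_j$. Then put $G_{j+1}=G_j-V(M_j)$.
The graphs $M_j$ are disjoint, so there are fewer than $k$ steps.

Each component of $G_j-Z_j$ has treewidth less than $r$ or is a subgraph of $G_{j+1}$. By backward
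induction on $j$, deleting $\bigcup_{i\ge j}Z_i$ from $G_j$ leaves a graph of treewidth less than
$r$. So $X=\bigcup_iZ_i$ satisfies $\tw(G-X)<r$ and
$$
|X|=O\big(r^2k(\log w+\log^7r)\big)\;.
$$
By (T1) we have $w<|X|+r$. Hence $w/\log w=O(r^2k\log^7r)$, and so $\log w=O(\log k+\log r)$.
Substituting this in the bound on $|X|$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minor}]
Let $h=|H|$. A planar graph on $h$ vertices is a minor of a $g\times g$ grid with $g=O(h)$
\cite{RST}. By the theorem of Chuzhoy and Tan \cite{CT}, treewidth at least
$g^9(\log 2g)^{O(1)}$ forces a $g\times g$ grid minor. So there is an integer $r\ge2$ with
$r=O(h^9(\log2h)^{O(1)})$ such that every graph of treewidth at least $r$ has an $H$-minor.
Let $G$ be a graph without $k$ disjoint models of $H$. By Theorem~\ref{thm:tw}, there is a set $X$
of $O(h^{19}k\log2k)$ vertices with $\tw(G-X)<r$.

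It remains to meet the models in $G-X$, which we do by the argument of \cite{RS}. Fix a rooted
tree-decomposition of $G-X$ with bags of size at most $r$. We try to collect $k$ models of each
component of $H$, all of them disjoint. Call a component of $H$ \emph{wanted} while fewer than $k$ of
its models have been collected. At each step, choose a lowest node $z$ such that the vertices not yet
discarded in the bags at or below $z$ span a model of a wanted component. Collect this model, mark
the bag of $z$, and discard all vertices in the bags at or below $z$.

Since $G$ has no $k$ disjoint models of $H$, the process stops after fewer than $hk$ steps, with some
component $H'$ still wanted and no model of $H'$ among the remaining vertices. Suppose that a model
of $H'$ in $G-X$ avoids all marked bags. Consider the first step at which one of its vertices is
discarded, and let $z$ be the node chosen at that step. The model is connected and avoids the bag of
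$z$, so it lies in the bags at or below one child of $z$. This contradicts the choice of $z$. Hence
$X$ and the marked bags together meet every model of $H$, and they contain at most
$|X|+hkr=O(h^{19}k\log2k)$ vertices.
\end{proof}

We now turn to Lemma~\ref{lem:cheap}. The following claim says that a part of a graph with small
treewidth can be cut into pieces with small neighborhoods, at a price linear in the size of its own
neighborhood.

\begin{claim}\label{clm:split}
Let $D\subseteq V(G)$ be such that $G[D\cup N(D)]$ has treewidth less than $r$. Then there is a set
$A\subseteq D$ with $|A|\le\max\{0,|N(D)|-3r\}$ such that each component of $G[D\setminus A]$ has at
most $6r$ neighbors in $G$.
\end{claim}

\begin{proof}
We use induction on $x=|N(D)|$. If $x\le6r$, take $A=\emptyset$. Otherwise, by (T2), partition
$D\cup N(D)$ into sets $S,V_1,V_2$ such that $|S|\le r$, there are no edges between $V_1$ and $V_2$,
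and each $V_j$ contains at most $2x/3$ vertices of $N(D)$. Choose reals $x_1,x_2\in[x/3,2x/3]$ with
$x_1+x_2=x$ and $x_j\ge|V_j\cap N(D)|$.

Let $D_j=D\cap V_j$. Then $N(D_j)\subseteq S\cup(V_j\cap N(D))$, so $|N(D_j)|\le x_j+r<x$. As
$x_j>2r$, induction gives a suitable set $A_j\subseteq D_j$ with $|A_j|\le x_j-2r$. The set
$A=(S\cap D)\cup A_1\cup A_2$ has the required property, and $|A|\le r+x-4r=x-3r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cheap}]
Call a set $Y\subseteq V(G)$ \emph{good} if each component of $G-Y$ has treewidth less than $r$ and
at most $6r$ neighbors. The set $V(G)$ is good. Let $Y$ be a good set of minimum size. It is
nonempty, because $\tw(G)\ge r$.

Let $T$ be obtained from $G[Y]$ by making $N(K)$ into a clique for every component $K$ of $G-Y$. Take
a tree-decomposition of $G$ of width $w$, and in every bag replace each vertex of each such component
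$K$ by the set $N(K)$. This gives a tree-decomposition of $T$, so $\tw(T)<W=6r(w+1)$. Apply
Lemma~\ref{lem:key} to $T$, obtaining sets $U_1,\dots,U_m$. Since $w\ge r\ge 2$, the parameter
$n=(1400W)^2$ satisfies $\log n=O(\log w)$.

Assign each component $K$ of $G-Y$ to one index $i$ with $N(K)\subseteq U_i$. This is possible since
$N(K)$ is a clique of $T$. Let $G_i$ be the subgraph of $G$ induced by $U_i$ and the components
assigned to $i$. Every vertex and every edge of $G$ lies in some $G_i$.

We claim that $\tw(G_i)\ge r$ for some $i$. Suppose not, and let $E$ be the set of vertices that lie
in at least two of the sets $U_i$. As $\sum_i|U_i|-|Y|\le|Y|/5$, we have
\begin{equation}\label{eq:overlap}
|E|\le|Y|/5\qquad\mbox{and}\qquad\sum_i|U_i\cap E|\le2|Y|/5\;.
\end{equation}
The sets $D_i=V(G_i)\setminus E$ partition $V(G)\setminus E$. A vertex of $D_i$ belongs to no $G_j$
with $j\ne i$, so all of its edges lie in $G_i$. Therefore $N(D_i)\subseteq U_i\cap E$, and
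$G[D_i\cup N(D_i)]\subseteq G_i$ has treewidth less than $r$. Let $A_i\subseteq D_i$ be given by
Claim~\ref{clm:split}, so that $|A_i|\le|U_i\cap E|$, and put $Y'=E\cup\bigcup_iA_i$. The components
of $G-Y'$ are the components of the graphs $G[D_i\setminus A_i]$, so $Y'$ is good. But
$|Y'|\le3|Y|/5$ by \eqref{eq:overlap}, contrary to the choice of $Y$.

Fix $i$ with $\tw(G_i)\ge r$. The components of $G-U_i$ that meet $G_i$ are components of $G-Y$, so
$G_i$ has cost at most $|U_i|$. If $|U_i|<C_1r^2\log^7r$, we are done.

Otherwise, define an $r$-system $Q$ whose points are the vertices of $U_i$. Its blocks are the edges
of $G[Y]$ and the components of $G-Y$. The \emph{attachments} of a block are its two ends if it is an
edge, and its neighbors in $G$ if it is a component. Each block is joined in $Q$ to those of its
attachments that lie in $U_i$. The point graph of $Q$ is the $n$-expander $T[U_i]$. By
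Lemma~\ref{lem:small}, $Q$ has a subgraph $Q'$ of treewidth at least $r$ with
$O(r(\log w+\log^3r))$ vertices.

Let $Z\subseteq Y$ consist of the points of $Q'$ and all attachments of the blocks of $Q'$. Then
$$
|Z|\le6r|Q'|=O\big(r^2(\log w+\log^3r)\big)\;.
$$
Let $M$ be the subgraph of $G$ induced by $Z$ and those components of $G-Y$ that are blocks of $Q'$.
If we contract each of these components and subdivide each edge inside $Z$, we get a graph containing
$Q'$. So $\tw(M)\ge r$ by (T1). Every component of $G-Z$ that meets $M$ is a component of $G-Y$, and
thus has treewidth less than $r$. Hence $M$ has cost at most $|Z|$.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:conc}

\begin{itemize}
\item The proof of Theorem~\ref{thm:minor} uses very little about minors. Let $\mathcal F$ be any
family of connected graphs such that every graph of treewidth at least $r\ge2$ has a subgraph in
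$\mathcal F$. The same proof shows that every graph has either $k$ disjoint subgraphs in
$\mathcal F$, or $O(r^2k(\log k+\log^7r))$ vertices meeting all such subgraphs. This is the setting
of Thomassen \cite{Th}. It includes the subdivisions of a connected planar graph of maximum degree
three, and the cycles whose length is divisible by a given integer.

\item The main problem that remains is the dependence on $r$ in Theorem~\ref{thm:tw}. Complete graphs
show that $|X|$ must be of order at least $rk$ for $k\ge2$. Chekuri and Chuzhoy \cite{CC1}
conjectured that treewidth $rk(\log rk)^{O(1)}$ forces $k$ disjoint subgraphs of treewidth at least
$r$, and we do not prove this. We lose one factor of $r$ because a path that enters a block is charged
for all of its attachments. To avoid this, one would have to share a block between many paths.

\item The exponent in Theorem~\ref{thm:minor} improves with every improvement of the grid theorem.
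For special graphs one can use a better value of $r$ directly. If $H$ is a grid, for example, then
$g=\sqrt{|H|}$, and the exponent $19$ becomes $10$. It would be interesting to determine the least
$a$ such that $f_H(k)=O(|H|^ak\log2k)$ for all planar graphs $H$.
\end{itemize}

\end{document}
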